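\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Partial regularity for the viscoelastic Navier-Stokes equations with damping via Gronwall's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hynd's Caffarelli-Kohn-Nirenberg theorem for the damped Oldroyd system. One test function in the local energy inequality, followed by Gronwall's inequality, replaces the usual decay lemmas and their iteration. The proof uses neither compactness nor the Calder\'{o}n-Zygmund inequality.
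\end{abstract}

\tableofcontents

\section{Introduction}
The {\it viscoelastic Navier-Stokes equations with damping} are the system
\begin{equation}\label{System}
\begin{cases}
\partial_tu + (u\cdot \nabla)u  = \Delta u - \nabla p +\nabla\cdot FF^t\\
\partial_t F +(u\cdot \nabla)F  = \mu \Delta F+\nabla u F \\
\nabla \cdot u = 0,\quad \nabla\cdot F^t=0
\end{cases}
\end{equation}
for a velocity $u\in\R^3$, a pressure $p\in\R$ and a deformation $F\in\R^{3\times 3}$, defined on an open subset of $\R^3\times\R$. Lin, Liu and Zhang \cite{LLZ} proposed the damping term $\mu\Delta F$, $\mu>0$, in order to approximate the Oldroyd model. When $F=0$, the system reduces to the Navier-Stokes equations.

Hynd \cite{H} extended the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN} to \eqref{System}, and our purpose is to give a simpler proof of his result. As in \cite{H}, the constraint $\nabla\cdot F^t=0$ is always in force, weak solutions obey a local energy inequality, and $\mu=1$. Other values of $\mu$ are treated in Remark \ref{OtherMu}. We write
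$$
Q_r(x,t):=B_r(x)\times (t-r^2/2,t+r^2/2),\qquad Q_r:=Q_r(0,0).
$$

\begin{thm}\label{mainthm}
For some universal $\epsilon>0$, the following holds. Let $(u,p,F)$ be a weak solution of \eqref{System}, and let $(x,t)$ be a point of its domain at which
\begin{equation}\label{CKNcond}
\limsup_{r\rightarrow 0^+}\frac{1}{r}\iint_{Q_r(x,t)}\left\{|\nabla u|^2 + |\nabla F|^2\right\}dyds<\epsilon.
\end{equation}
Then $u$ and $F$ are H\"{o}lder continuous in a spacetime neighborhood of $(x,t)$.
\end{thm}

The covering argument in section 6 of \cite{CKN} then gives the usual consequence.

\begin{cor}
The points near which $u$ or $F$ fails to be H\"{o}lder continuous form a set of zero one-dimensional parabolic Hausdorff measure.
\end{cor}

The proofs of such theorems known to us have two stages. First, a decay inequality is iterated to pass from \eqref{CKNcond} to smallness of the velocity and pressure at one scale. Second, this smallness is shown to imply regularity, by induction on scales \cite{CKN}, by compactness and a further iteration \cite{L,LS,H,W}, or by De Giorgi's method \cite{V}. Kukavica's proof \cite{K}, which is developed in \cite{LR} and adapted to magnetohydrodynamics in \cite{CH}, iterates a decay inequality to obtain Morrey bounds and then improves them by a bootstrap. The concise argument of Albritton, Barker and Prange \cite{ABP} concerns the second stage only. It assumes that the solution is small in $L^4$ and smooth before the final time.

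Here one estimate does the work of both iterations. Let $U=(u,F)$, and let $\rho$ be the parabolic distance to an arbitrary point. Integrating locally, up to any time before that point, we show that
\begin{equation}\label{Idea}
\iint\frac{|\nabla U|^2}{\rho^{5/2}}\le M\exp\left(C\iint\frac{|\nabla U|^2}{\rho}\right).
\end{equation}
No smallness is assumed. The constant $M$ depends on the solution, but $C$ is universal. Under \eqref{CKNcond}, the region $\rho\ge\delta$ contributes only a small multiple of $\log(1/\delta)$ to the exponent, while the region $\rho<\delta$ contributes at most $C\delta^{3/2}$ times the left hand side. By continuity in time, the left hand side stays bounded. The power $5/2$ is large enough for H\"{o}lder continuity to be read off from Duhamel's formula, with no bootstrap and no Morrey or Campanato embedding. Apart from elementary inequalities, we use only the Sobolev-Poincar\'{e} inequality on the sphere and interior regularity for the Laplace and heat equations.

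Several ingredients are borrowed. Test functions built from the backward heat kernel go back to Scheffer \cite{S}. The subtraction of averages in the energy flux, and the splitting of the pressure into a potential and a harmonic function, are as in \cite{CKN}. Heat potentials are used to obtain H\"{o}lder continuity in \cite{LR,CH}. The closest precedent for \eqref{Idea} is the energy estimate with weight $|x|^{-1}$ in section 8 of \cite{CKN}; see also \cite{CM}, and \cite{FL} for other power weights in existence theory. In \cite{CKN,CM} that scale invariant estimate verifies the hypothesis of a regularity criterion proved separately. Our observation is that a more singular spacetime weight proves the criterion itself.

Section \ref{WS} recalls the definition of weak solutions. Section \ref{HC} shows that a weighted energy bound implies H\"{o}lder continuity, and section \ref{EDJ} derives that bound from \eqref{CKNcond}.

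\section{Weak solutions}\label{WS}
Let $F_1,F_2,F_3$ be the columns of $F$. With $\mu=1$, the system \eqref{System} reads
\begin{equation}\label{Columns}
\begin{cases}
\partial_tu-\Delta u+\nabla p=\sum_j(F_j\cdot\nabla)F_j-(u\cdot\nabla)u\\
\partial_tF_j-\Delta F_j=(F_j\cdot\nabla)u-(u\cdot\nabla)F_j\\
\nabla\cdot u=\nabla\cdot F_j=0
\end{cases}.
\end{equation}
We set $U:=(u,F)$, so that $|U|^2=|u|^2+|F|^2$, and denote the energy flux by
$$
\Phi:=|U|^2u-2\sum^3_{j=1}(u\cdot F_j)F_j+2pu.
$$

\begin{defn}
A triple $(u,p,F)$ is a {\it weak solution} on an open set $O\subset\R^3\times\R$ if\\[4pt]
$(i)$ $U\in L^3_{\text{loc}}(O)$, $\nabla U\in L^2_{\text{loc}}(O)$ and $p\in L^{3/2}_{\text{loc}}(O)$;\\[4pt]
$(ii)$ \eqref{Columns} is satisfied in the sense of distributions;\\[4pt]
$(iii)$ for every nonnegative $\phi\in C^\infty_c(O)$ and almost every $t$,
\begin{equation}\label{Energy}
\int_{\R^3\times\{t\}}\phi|U|^2+2\int^t_{-\infty}\!\int_{\R^3}\phi|\nabla U|^2\le\int^t_{-\infty}\!\int_{\R^3}\left\{|U|^2(\partial_t\phi+\Delta\phi)+\Phi\cdot\nabla\phi\right\}.
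\end{equation}
\end{defn}

This includes the weak solutions of \cite{H}. By \eqref{Energy}, $U$ belongs locally to $L^\infty_tL^2_x$. We record three further observations.

\medskip
\noindent{\bf Scaling}. The definition and the condition \eqref{CKNcond} are preserved by translations and by
$$
U\mapsto\lambda U(\lambda x,\lambda^2t),\qquad p\mapsto\lambda^2p(\lambda x,\lambda^2t).
$$
We therefore assume from now on that the solution is defined near the closure of $Q_3$. In proving Theorem \ref{mainthm}, we may take $(x,t)=(0,0)$ and replace \eqref{CKNcond} with
\begin{equation}\label{Small}
\iint_{Q_r\cap Q_3}|\nabla U|^2\le\epsilon r\quad\text{for all } r>0.
\end{equation}
The letter $C$ denotes universal constants. The letter $M$ denotes constants that may also depend on the solution in $Q_3$, but on nothing else.

\medskip
\noindent{\bf The pressure}. A divergence free field $v\in H^1$ satisfies $\nabla\cdot[(v\cdot\nabla)v]=\sum_{i,k}\partial_iv_k\partial_kv_i$, as one sees by mollifying $v$. The divergence of the first equation in \eqref{Columns} thus shows that, for almost every time, $\Delta p$ is an integrable function with
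\begin{equation}\label{Pressure}
|\Delta p|\le|\nabla U|^2.
\end{equation}

\medskip
\noindent{\bf Kernels}. The parabolic distance to the origin,
$$
\rho(x,t):=|x|+|t|^{1/2},
$$
satisfies the triangle inequality. The set $\{\rho<r\}$ has measure $Cr^5$, so $\rho^{-a}$ is integrable near the origin if $a<5$ and near infinity if $a>5$. We write $\Gamma(x):=1/(4\pi|x|)$, and $G(x,t):=(4\pi t)^{-3/2}e^{-|x|^2/4t}$ for $t>0$. By homogeneity, $|\nabla^kG|\le C_k\rho^{-3-k}$.

\section{A weighted criterion for H\"{o}lder continuity}\label{HC}
For a point $z\in Q_1$, let $U_z:=U(z+\cdot)$. For $-1<t<0$, define the weighted energy and dissipation
$$
E_z(t):=\int_{B_1\times\{t\}}\frac{|U_z|^2}{\rho^{5/2}}dx,\qquad
D_z(t):=\int_{B_1\times\{t\}}\left\{\frac{|\nabla U_z|^2}{\rho^{5/2}}+\frac{|U_z|^2}{\rho^{9/2}}\right\}dx.
$$
When these are bounded, the nonlinear terms in \eqref{Columns} can be treated as a given force.

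\begin{prop}\label{Holder}
Suppose that for some $0<r\le1/2$ and $N<\infty$,
\begin{equation}\label{Bound}
\esssup_{-1<t<0}E_z(t)+\int^0_{-1}D_z(t)dt\le N\quad\text{for all }z\in Q_r.
\end{equation}
Then $U$ is H\"{o}lder continuous on $Q_{r/2}$.
\end{prop}

\begin{proof}
1. Let $(v,P)$ be $(u,p)$ or $(F_j,0)$. By \eqref{Columns},
$$
\partial_tv-\Delta v+\nabla P=f,\qquad\nabla\cdot v=0,\qquad|f|\le C|U||\nabla U|
$$
in $Q_r$. Extend $f$ by zero outside $Q_r$, so that $f\in L^2_tL^1_x$. The Oseen tensor is
$$
K(x,t):=G(x,t)I+\int^\infty_t\nabla^2G(x,s)ds\quad(t>0),\qquad K:=0\quad(t\le0).
$$
The bounds on $G$ give
\begin{equation}\label{Oseen}
|K|+\rho|\nabla K|+\rho^2|\partial_tK|\le C\rho^{-3}\quad\text{for }t>0.
\end{equation}
Set $V:=K*f$ (convolution in spacetime) and $P_0:=-\sum_i\partial_i\Gamma*f_i$ (convolution in space). Since the Fourier transform of $K(\cdot,t)$ is $e^{-t|\xi|^2}(I-\xi\otimes\xi/|\xi|^2)$,
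$$
\partial_tV-\Delta V+\nabla P_0=f,\qquad\Delta P_0=\nabla\cdot f.
$$
These identities extend from test functions to our $f$ because $K$ and $\nabla\Gamma$ are locally integrable.

The function $P-P_0\in L^{3/2}_tL^1_x(Q_r)$ is harmonic in $x$. By interior estimates,
$$
H(x,t):=\int^t_0\nabla(P-P_0)(x,s)ds
$$
is, locally in $Q_r$, Lipschitz in $x$ and $\frac13$-H\"{o}lder in $t$. As $\Delta H=0$, the field $v-V+H$ solves the heat equation in $Q_r$ and hence is smooth. It remains to show that $V$ is H\"{o}lder continuous.

2. Let $z=(x,t)\in Q_r$ and $0<\tau<1$. By the Cauchy-Schwarz inequality and \eqref{Bound},
\begin{align}
\int^t_{-\infty}\!\int_{\R^3}\frac{|f(\zeta)|}{\rho(z-\zeta)^{7/2}}d\zeta&\le C\int^0_{-1}D_z\,ds\le CN,\label{Far}\\
\int^t_{t-\tau}\int_{\R^3}\frac{|f(\zeta)|}{\rho(z-\zeta)^{3}}d\zeta&\le C\int^0_{-\tau}|s|^{-1/4}(E_zD_z)^{1/2}ds\le CN\tau^{1/4}.\label{Near}
\end{align}
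In particular, the integral defining $V(z)$ converges absolutely. Now take $z'=(x',t')\in Q_r$ with $t'\le t$, and put $\ell:=\rho(z-z')$. For points $\zeta$ earlier than $t'$,
$$
|K(z-\zeta)-K(z'-\zeta)|\le C\ell^{1/2}\left\{\rho(z-\zeta)^{-7/2}+\rho(z'-\zeta)^{-7/2}\right\}.
$$
This follows from \eqref{Oseen}, by the mean value theorem if $\rho(z-\zeta)>2\ell$, and by estimating the two terms separately otherwise. We use \eqref{Far} at $z$ and $z'$ for these $\zeta$, and \eqref{Near} for the times between $t'$ and $t$. The result is $|V(z)-V(z')|\le CN\ell^{1/2}$.
\end{proof}

\section{``E-D-J'' estimates}\label{EDJ}
Theorem \ref{mainthm} follows from Proposition \ref{Holder} and the next statement.

\begin{prop}\label{FundProp}
There is a universal $\epsilon>0$ for which \eqref{Small} implies \eqref{Bound} with some $r$ and $N$.
\end{prop}

The proof involves one more quantity, whose time integral is scale invariant:
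$$
J_z(t):=\int_{B_1\times\{t\}}\frac{|\nabla U_z|^2}{\rho}dx.
$$
The three lemmas below do not assume \eqref{Small}. In them we fix $z\in Q_1$, translate it to the origin, and drop the subscript $z$. They use the solution only on $Q_2(z)\subset Q_3$, so the constants $M$ are independent of $z$. We begin with the test function.

\begin{lem}\label{Weight}
There is a function $w$, smooth on $(\R^3\times\R)\setminus\{0\}$ and radial in $x$, such that
$$
C^{-1}\rho^{-5/2}\le w\le C\rho^{-5/2},\qquad|\nabla w|\le C|x|\rho^{-9/2},\qquad\partial_tw+\Delta w\le-C^{-1}\rho^{-9/2}.
$$
\end{lem}

\begin{proof}
The function $\sigma(x,t):=(|x|^4+t^2)^{-9/8}$ is comparable to $\rho^{-9/2}$. Set
$$
w(x,t):=\int^\infty_0\!\!\int_{\R^3}G(y,s)\sigma(x-y,t+s)dyds.
$$
Recall that $G\le C\rho^{-3}$. The exponents $3$ and $9/2$ are less than $5$ and their sum exceeds $5$, so $w$ is locally integrable. It solves $\partial_tw+\Delta w=-\sigma$ and is therefore smooth away from the origin. It is also positive and radial in $x$, whence $\nabla w(0,t)=0$ for $t\neq0$. The bounds thus hold on the compact set $\{\rho=1\}$. They hold everywhere because $w(\lambda x,\lambda^2t)=\lambda^{-5/2}w(x,t)$.
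\end{proof}

\begin{lem}\label{Flux}
Let $m(t):=\int_{B_2\times\{t\}}\{|p|+|\nabla U|^2\}dx$. At almost every time $t\in(-1,0)$,
$$
\left|\int_{B_1}\Phi\cdot\nabla w\,dx\right|\le C(EDJ)^{1/2}+CmE^{1/2}.
$$
\end{lem}

\begin{proof}
We suppress $t$, so that $\rho$ and $w$ are functions of $r=|x|$. A divergence free field has zero flux through every sphere $\partial B_r$. This allows us to subtract constants from the scalar factors in $\Phi$.

1. Each cubic term of $\Phi$ has the form $qv$, where $v$ is $u$ or $F_j$ and $q$ is a quadratic form in $U$. Let $\|\cdot\|_r$ be the norm of $L^2(\partial B_r)$, and let $q_r$ be the average of $q$ on $\partial B_r$. The Sobolev-Poincar\'{e} inequality on a two-dimensional sphere states that $\|q-q_r\|_r\le C\int_{\partial B_r}|\nabla q|$, with $C$ independent of $r$. Hence, for almost every $r\in(0,1)$,
$$
\left|\int_{\partial B_r}qv\cdot\nabla w\right|=\left|\int_{\partial B_r}(q-q_r)v\cdot\nabla w\right|\le C|\nabla w|\,\|U\|^2_r\|\nabla U\|_r.
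$$
By the divergence theorem,
$$
r\|U\|_r^2=\int_{B_r}\nabla\cdot(|U|^2x)\le4\int_{B_r}\left\{|U|^2+\rho^2|\nabla U|^2\right\}\le4\rho(r)^{9/2}D.
$$
Lemma \ref{Weight} then gives $|\nabla w|\,\|U\|^2_r\le CD$. As $|\nabla w|\le C\rho^{-7/2}$, it follows that $|\nabla w|\,\|U\|_r\le CD^{1/2}\rho^{-7/4}$. Therefore
$$
\left|\int_{B_1}qv\cdot\nabla w\right|\le CD^{1/2}\int^1_0\frac{\|U\|_r}{\rho^{5/4}}\,\frac{\|\nabla U\|_r}{\rho^{1/2}}dr\le C(EDJ)^{1/2}.
$$

2. For the pressure term, write $p=\Gamma*g+h$ with $g:=-1_{B_2}\Delta p$. By \eqref{Pressure}, $|g|\le|\nabla U|^2$. The function $h$ is harmonic in $B_2$ with $\int_{B_2}|h|\le Cm$, so $|\nabla h|\le Cm$ in $B_1$. The triangle inequality gives
$$
\left|\frac{1}{|x-y|}-\frac{1}{\rho(y)}\right|\le\frac{\rho(x)}{\rho(y)|x-y|}.
$$
Choosing $c:=h(0)+\frac{1}{4\pi}\int g/\rho$, we obtain
\begin{equation}\label{Pointwise}
|p(x)-c|\le C\rho(x)\left\{m+\int_{B_2}\frac{|\nabla U(y)|^2}{\rho(y)|x-y|}dy\right\},\quad x\in B_1.
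\end{equation}
Next let $R:=\rho(y)/2$. If $|x-y|<R$, then $\rho(x)\ge R$. Otherwise, $|x|+R\le4|x-y|$. Thus
$$
\int_{\R^3}\frac{dx}{|x-y|^2\rho(x)^{5/2}}\le\int_{B_R(y)}\frac{dx}{|x-y|^2R^{5/2}}+\int_{\R^3}\frac{16\,dx}{(|x|+R)^2|x|^{5/2}}=C\rho(y)^{-3/2}.
$$
Minkowski's inequality applied to \eqref{Pointwise} now yields
$$
\|\rho^{-9/4}(p-c)\|_{L^2(B_1)}\le Cm+C\int_{B_2}\frac{|\nabla U|^2}{\rho^{7/4}}\le Cm+C(DJ)^{1/2}.
$$
In the last step we used the Cauchy-Schwarz inequality on $B_1$, and $\rho\ge1$ outside $B_1$. We conclude by noting that
$$
\left|\int_{B_1}pu\cdot\nabla w\right|=\left|\int_{B_1}(p-c)u\cdot\nabla w\right|\le CE^{1/2}\|\rho^{-9/4}(p-c)\|_{L^2(B_1)}.
$$
\end{proof}

The following is the precise form of \eqref{Idea}.

\begin{lem}\label{Gronwall}
There is a universal $C_0>0$ such that, for almost every $t\in(-1,0)$,
$$
E(t)+\int^t_{-1}D\,ds\le M\exp\left(C_0\int^t_{-1}J\,ds\right).
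$$
\end{lem}

\begin{proof}
Fix a nonnegative $\chi\in C^\infty_c(Q_2)$ equal to $1$ on $\Omega:=B_1\times(-1,0)$, and take $\phi=\chi w$ in \eqref{Energy}. This is permitted for $t<0$, since $\phi$ can be cut off between the times $t$ and $0$. All the integrals below are finite, as $\rho\ge|t|^{1/2}$ up to time $t$.

At negative times we have $\rho\ge1$ outside $\Omega$. That region therefore contributes at most $C\iint_{Q_2}\{|U|^2+|\Phi|\}\le M$ to the right side of \eqref{Energy}. In $\Omega$ we apply Lemmas \ref{Weight} and \ref{Flux}, and find
$$
E(t)+\int^t_{-1}D\,ds\le M+C\int^t_{-1}\left\{(EDJ)^{1/2}+mE^{1/2}\right\}ds.
$$
We absorb $D$ by Young's inequality, and use $E^{1/2}\le1+E$ and $\int^0_{-1}m\,ds\le M$, to get
\begin{equation}\label{Linear}
E(t)+\int^t_{-1}D\,ds\le M+C_0\int^t_{-1}(J+m)E\,ds.
\end{equation}
Gronwall's inequality gives the claim, with the factor $\exp(C_0\int^0_{-1}m\,ds)$ included in $M$.
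\end{proof}

\begin{proof}[Proof of Proposition \ref{FundProp}]
1. Take $C_0$ and $M$ from Lemma \ref{Gronwall}, and set $\epsilon:=1/(6C_0)$. Since $e<2^{3/2}$, we can fix $n\in\N$ with
\begin{equation}\label{Choice}
M2^{-3n/2}e^{n+1+C_0}<1.
\end{equation}
Let $r:=2^{-n-1}$ and $z\in Q_r$, so that $\rho(z)<2^{-n}$. Define
$$
Y(t):=2^{-3n/2}\int^t_{-1}D_z\,ds,\quad-1\le t<0.
$$
We claim that
\begin{equation}\label{Log}
\int^t_{-1}J_z\,ds\le6\epsilon(n+1)+Y(t).
\end{equation}
Indeed, the region $\rho<2^{-n}$ contributes at most $Y(t)$. The rest of $B_1\times(-1,t)$ is covered by the shells $2^{-k}\le\rho<2^{1-k}$, $k=0,\dots,n$. The translate by $z$ of the $k$th shell lies in $Q_{6\cdot2^{-k}}$, so by \eqref{Small} this shell contributes at most $6\epsilon$.

2. The function $Y$ is continuous on $[-1,0)$ and $Y(-1)=0$. By Lemma \ref{Gronwall} and \eqref{Log},
$$
Y(t)\le M2^{-3n/2}e^{n+1+C_0Y(t)}
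$$
for almost every $t$, and hence for every $t$. By \eqref{Choice}, $Y$ never takes the value $1$. Thus $Y<1$ on $[-1,0)$. Lemma \ref{Gronwall} and \eqref{Log} now give
$$
E_z(t)+\int^t_{-1}D_z\,ds\le Me^{n+1+C_0}
$$
for almost every $t\in(-1,0)$. The right side is independent of $z\in Q_r$, which proves \eqref{Bound}.
\end{proof}

This completes the proof of Theorem \ref{mainthm}.

\begin{rem}\label{OtherMu}
The analysis in \cite{H} is carried out for $\mu=1$. One more estimate extends our proof to every $\mu>0$, with constants depending on $\mu$. In section \ref{HC}, use $K(x,\mu t)$ for the fields $F_j$. In \eqref{Energy}, $|\nabla F|^2$ acquires the factor $\mu$ and the right side acquires the term $(\mu-1)|F|^2\Delta\phi$. By homogeneity $|\Delta w|\le C\rho^{-9/2}$, so \eqref{Linear} persists provided
\begin{equation}\label{Extra}
\int^T_{-1}\!\int_{B_1}\frac{|F|^2}{\rho^{9/2}}\le M+C\int^T_{-1}EJ\,ds,\quad-1<T<0.
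\end{equation}
To prove this, let $f:=1_\Omega(\partial_tF-\mu\Delta F)$, so that $|f|\le C|U||\nabla U|$, and let $W$ be the spacetime convolution of $f$ with $G(x,\mu t)1_{t>0}$. Then $F-W$ solves a heat equation in $\Omega$ and has $L^1(\Omega)$ norm at most $M$. Hence $|F-W|\le M$ on $\Omega\cap\{\rho<1/2\}$, where $\rho^{-9/2}$ is integrable. The region $\rho\ge1/2$ contributes at most $M$ to \eqref{Extra}, so it suffices to estimate $W$.

For $s<t<0$, put $a:=\rho(x,t)$ and $b:=\rho(x-y,t-s)$. As $\rho(y,s)\le a+b$,
$$
\rho(y,s)^{7/4}\|a^{-9/4}b^{-3}\|_{L^2_x}\le C\|a^{-1/2}b^{-3}+a^{-9/4}b^{-5/4}\|_{L^2_x}\le C\sum_{\beta\in\{1/4,\,3/8\}}|t|^{-\beta}(t-s)^{\beta-1}.
$$
Moreover, $\int|f|\rho^{-7/4}dy\le C\eta(s)$, where $\eta:=(EJ)^{1/2}$ is extended by zero to $s\le-1$. Minkowski's inequality and the substitution $s=\lambda t$ give
$$
\|\rho^{-9/4}W(\cdot,t)\|_{L^2}\le C\sum_\beta\int^\infty_1(\lambda-1)^{\beta-1}\eta(\lambda t)d\lambda.
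$$
Now take the $L^2(-1,T)$ norm in $t$. We have $\|\eta(\lambda\,\cdot)\|_{L^2(-1,T)}\le\lambda^{-1/2}\|\eta\|_{L^2(-1,T)}$, and the resulting integrals in $\lambda$ converge because $0<\beta<1/2$. This proves \eqref{Extra}.
\end{rem}

\end{document}
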